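# The motion group of a split link, one ball at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd and Bregman proved that the motion group of a split link in $\mathbb R^3$ is an iterated semidirect product of a Fouxe-Rabinovitch group, the motion groups of the pieces, and a permutation group. We give a short elementary proof. It rests on an exchange lemma: any two systems of disjoint balls around the pieces are related by changing one ball at a time.

## 1. Introduction

Everything is smooth, and $S^3=\mathbb R^3\cup\{\infty\}$. For a link $K\subset\mathbb R^3$, let $\mathcal E(K)$ be the space of unparametrised links isotopic to $K$. The *motion group* of $K$ is $M(K)=\pi_1(\mathcal E(K),K)$.

Let $L=L_1\sqcup\dots\sqcup L_n$, where the *pieces* $L_i$ lie in the interiors of disjoint closed balls $B_i$. Each piece is non-empty and *unsplit*: no 2-sphere in its complement separates it. As in [BB], we choose the base point of $\mathcal E(L)$ so that the $B_i$ are round balls of equal radius, with centres $p_i$, and isotopic pieces $L_i,L_j$ differ by the translation $B_i\to B_j$.

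By van Kampen's theorem,
$$H:=\pi_1(S^3\setminus L,\infty)=H_1*\dots*H_n,\qquad H_i=\pi_1(B_i\setminus L_i)\cong\pi_1(\mathbb R^3\setminus L_i).$$
Base points are joined to $\infty$ through the simply connected exterior of the balls. Let $H^j$ be the free product of the $H_i$ with $i\ne j$. For $g\in H^j$ define $c_j(g)\in\operatorname{Aut}(H)$ by
$$x\mapsto g^{-1}xg\quad(x\in H_j),\qquad x\mapsto x\quad (x\in H^j).$$
Then $c_j$ is a homomorphism, and it is injective because $H_j\neq1$. The theorem involves three groups.

- $\mathrm{FR}\le \operatorname{Aut}(H)$ is the *Fouxe-Rabinovitch group*, generated by all the $c_j(g)$.
- $G=\prod_i M(L_i)$. It acts on $H$ factor by factor, through the Dahm homomorphisms recalled in Section 2.
- $P$ is the group of permutations $\sigma$ such that $L_{\sigma(i)}$ is isotopic to $L_i$ for all $i$. It permutes the factors of $G$ and of $H$.

Both $G$ and $P$ act on $\mathrm{FR}$ by conjugation in $\operatorname{Aut}(H)$. Explicitly, $y\cdot c_j(g)=c_j(yg)$ and $\sigma\cdot c_j(g)=c_{\sigma(j)}(\sigma g)$.

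**Theorem** (Boyd–Bregman [BB, Theorem A]). *With these actions,*
$$M(L)\cong(\mathrm{FR}\rtimes G)\rtimes P.$$

### Previous work

The case of the unlink is due to Dahm [D], Wattenberg [W] and Goldsmith [Go]; see also [BH]. To my knowledge, the only proof of the general theorem is that of [BB]. It builds a semi-simplicial space of separating sphere systems and shows that its realisation is homotopy equivalent to $\mathcal E(L)$. This requires surgery on families of sphere systems and a comparison of the discrete and Whitney topologies. The motions preserving each system are then computed by induction over rooted trees.

There is a parallel theory for reducible 3-manifolds. Generation of their mapping class groups by slides and other elementary maps was announced by César de Sá and Rourke [CR]. McCullough [M], following Scharlemann, proves it by using slides and isotopies to remove the intersections of two complete sphere systems. Space-level results are in [HL] and [BBS]. None of these results is used below.

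### What is new

The contribution is the proof. Its main step is Proposition 3: a diffeomorphism that is isotopic to the identity and preserves every piece is a product of such diffeomorphisms, each fixing all the balls but one. This replaces the semi-simplicial space, the contractibility theorem and the trees. The only cut-and-paste needed is an innermost-disc surgery on two spheres, with no parameters and no slides to keep track of.

We do not use the Smale conjecture, Cerf's theorem $\Gamma_4=0$, Laudenbach's theorem on homotopic spheres, or Grushko's theorem. We bypass the homotopy equivalence [BB, Theorem C] and do not reprove it.

The pattern of the induction in Lemma 2, cutting along one sphere and moving between spheres by surgery, also appears in Hensel and Schultens' proof of the strong Haken theorem [HS]. The motions in Section 4 are those of [BB]. Like [BB], we use the classical presentation of $\mathrm{FR}$. The appendix proves it in about a page, and a reader willing to cite it can stop after Section 5.

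## 2. Standard facts

Paths are composed from right to left, like maps. Ambient isotopies start at the identity. All isotopies and other compact families of diffeomorphisms have a common compact support. We use three classical results.

**(T1) Alexander's theorem** [Ha, Theorem 1.1]. A 2-sphere in $S^3$ bounds a ball on each side.

**(T2) Isotopy extension** [C, P1]. An isotopy of a compact submanifold within an open set $U$ extends to an ambient isotopy supported in $U$. This also holds with parameters. In particular, let $\mathcal D$ be the group of diffeomorphisms of $\mathbb R^3$ that are isotopic to the identity with compact support. Then $\mathcal D\to\mathcal E(K)$, $f\mapsto f(K)$, is a Serre fibration.

**(T3) The disc theorem** [C, P2]. Let $A$ be a disjoint union of $k$ closed 3-balls, and let $U\subset S^3$ be open and connected. Any two orientation-preserving embeddings $A\to U$ are ambient isotopic in $U$. If $U\subset \mathbb R^3$, taking values and derivatives at the centres is a weak equivalence from the space of these embeddings to $\operatorname{Conf}_k(U)\times GL_3^+(\mathbb R)^k$.

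Here $\operatorname{Conf}_k(U)$ is the ordered configuration space. Its fundamental group is $\pi_1(U)^k$, since the diagonals have codimension three. So the fundamental group of the embedding space is generated by loops of two kinds:

- shrink one ball, carry it round a loop without rotating it, and expand it again;
- rotate one ball through a full turn.

Let $\mathcal D_K=\{f\in\mathcal D: f(K)=K\}$. For $f\in\mathcal D_K$, choose an isotopy $f_t$ ending at $f$, and let $[f]_K\in M(K)$ be the class of the loop $f_t(K)$.

**Lemma 1.** *The map $f\mapsto[f]_K$ is well defined and induces an isomorphism $\pi_0\mathcal D_K\cong M(K)$.*

*Proof.* A loop in $\mathcal D$ has compact support, and conjugating it by a path of translations moves this support off $K$. So the fibration $\mathcal D\to\mathcal E(K)$ is trivial on $\pi_1$. Since $\mathcal D$ is path connected, the boundary homomorphism $M(K)\to\pi_0\mathcal D_K$ is an isomorphism. Our map is its inverse. ∎

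The *Dahm homomorphism* $\delta\colon M(K)\to\operatorname{Aut}\pi_1(S^3\setminus K,\infty)$ is given by $\delta[f]_K=f_*$. We write $[f]$ for $[f]_L$.

## 3. Changing one ball at a time

A *region* is the complement $U$ in $S^3$ of finitely many disjoint closed balls whose boundaries miss $L$. Each piece, being unsplit, either lies in $U$ or misses it. Put $I=\{i: L_i\subset U\}$. A *system in $U$* is an orientation-preserving embedding
$$e\colon\bigcup_{i\in I}B_i\to U\quad\text{with}\quad e(L_i)=L_i\ \text{ for all } i\in I.$$
Two systems are *adjacent* if they differ on at most one ball. They are *equivalent* if they are joined by a finite chain of adjacent systems in $U$.

**Lemma 2 (exchange lemma).** *Let $U$ be a region.*

*(a) There is a system in $U$.*

*(b) Any two systems in $U$ are equivalent.*

*Proof.* (a) Apply (T3) in the connected open set $S^3\setminus\bigcup_{i\in I}L_i$. It gives an orientation-preserving diffeomorphism $\varphi$ of $S^3$ that fixes these pieces and moves the balls of $S^3\setminus U$ off $\bigcup_{i\in I}B_i$. The restriction of $\varphi^{-1}$ is a system in $U$.

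(b) We induct on $|I|$. If $|I|\le1$, any two systems are adjacent. Suppose $|I|\ge2$.

By (T1), a sphere $S\subset U\setminus L$ cuts $U$ into two regions. A system in $U$ whose image misses $S$ is the same thing as a system in each of the two. Call $S$ *splitting* if both regions contain a piece, so that both contain fewer pieces than $U$. In that case apply (a) and the inductive hypothesis to one side at a time. They show that the systems missing $S$ form a non-empty subset of a single equivalence class. Call this class $\kappa(S)$.

We claim that $\kappa(S)=\kappa(S')$ for any two transverse splitting spheres, and prove this by induction on the number of circles in $S\cap S'$. If there are none, the spheres cut $U$ into three regions, and (a) gives a system missing both.

Otherwise choose an innermost disc $\Delta\subset S'$, so that $\Delta\cap S=\partial\Delta$. It cuts the ball on one side of $S$ into two parts. At least one part, say $V$, contains a piece $L_i$ with $i\in I$. Push $\partial V$ slightly into $V$ and round its corner, obtaining a sphere $S''\subset U\setminus L$. This sphere is splitting, because it separates $L_i$ from the pieces on the other side of $S$. It is disjoint from $S$, and it meets $S'$ transversely in fewer circles than $S$ does. Hence $\kappa(S)=\kappa(S'')=\kappa(S')$, proving the claim.

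Now let $e,e'$ be systems in $U$, and fix $i\in I$. Choose transverse spheres $S$ and $S'$ just outside $e(B_i)$ and $e'(B_i)$ respectively. Both are splitting, since $|I|\geq 2$. As $e$ misses $S$ and $e'$ misses $S'$, both systems lie in $\kappa(S)=\kappa(S')$. ∎

**Proposition 3.** *Every $f\in\mathcal D$ that preserves each piece is a product of elements of $\mathcal D_L$, each of which is the identity on all but at most one of the balls $B_i$.*

*Proof.* Let $B=\bigcup_iB_i$, and let $U\subset\mathbb R^3$ be a round open ball containing $B\cup f(B)$. By Lemma 2 there is a chain $e_0,\dots,e_m$ of adjacent systems in $U$, with $m\ge1$, from the inclusion to $f|_B$. By (T3), each $e_k$ extends to some $f_k\in\mathcal D$, which then preserves each piece. Take $f_0=\mathrm{id}$ and $f_m=f$. Then
$$f=(f_0^{-1}f_1)(f_1^{-1}f_2)\cdots(f_{m-1}^{-1}f_m),$$
and each factor has the required form. ∎

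## 4. Three kinds of motion

The pieces are the maximal unsplit sublinks of $L$, so every $f\in\mathcal D_L$ permutes them. This gives a homomorphism $M(L)\to P$. Let $M_0$ be its kernel. Following each piece separately gives a homomorphism
$$r\colon M_0\to G,\qquad r[f]=([f]_{L_1},\dots,[f]_{L_n}).$$

**Internal motions.** Compressing $\mathbb R^3$ radially into $\operatorname{int}B_i$ shows that $M(L_i)$ can be computed using only links in $\operatorname{int}B_i$. Running such motions simultaneously gives a homomorphism $G\to M_0$ that is a section of $r$. We regard $G$ as a subgroup of $M_0$ in this way. By (T2), each element of the factor $M(L_i)$ is $[u]$ for some $u$ supported in $B_i$. Thus $\delta|_G$ is the factorwise action on $H$.

**Permutations.** Let $C$ be the space of tuples $(x_1,\dots,x_n)$ for which the balls $B_i+x_i-p_i$ are disjoint. Dilation shows that $C\simeq\operatorname{Conf}_n(\mathbb R^3)$, so $C$ is simply connected. The group $P$ acts freely on $C$, and the map $x\mapsto\bigcup_i(L_i+x_i-p_i)$ factors through $C/P$. This gives a section $P=\pi_1(C/P)\to M(L)$, so
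$$M(L)=M_0\rtimes P.$$
By (T2), $\sigma\in P$ is represented by a diffeomorphism that translates each $B_j$ onto $B_{\sigma(j)}$. Hence conjugation by $\sigma$ permutes the factors of $G$, and $\delta(\sigma)$ permutes the factors of $H$.

**Slides.** Let $U_j=\mathbb R^3\setminus(L\setminus L_j)$, so that $\pi_1U_j=H^j$. For $g\in H^j$, shrink $B_j$, carry it round $g$ in $U_j$ without rotating it, and expand it again. Let $s_j(g)\in M_0$ be the resulting motion of $L$. By (T3), $s_j$ is a well-defined homomorphism. Let $F_j$ be its image, and let $F=\langle F_1,\dots,F_n\rangle$.

By (T2) and (T3), $F_j$ consists exactly of the classes $[h_1]$ for isotopies $h_t$ with the following property.

> $(*_j)$ The isotopy is supported in $U_j$, the map $h_1$ is the identity on $B_j$, and the loop of derivatives $dh_t(p_j)$ is null-homotopic in $GL_3^+(\mathbb R)$.

If $g\in H_i$, the isotopy for $s_j(g)$ can be chosen to avoid all balls other than $B_i$ and $B_j$. Then $h_1$ is the identity on every ball except $B_i$.

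**Lemma 4.**

*(a) $r(s_j(g))=1$ and $\delta(s_j(g))=c_j(g)$. In particular, $\delta$ is injective on $F_j$.*

*(b) If $f\in\mathcal D_L$ restricts to a translation $B_j\to B_k$, then $[f]F_j[f]^{-1}=F_k$. In particular, $[f]$ normalises $F_j$ if $f$ is the identity on $B_j$.*

*Proof.* Let $h_t$ be an isotopy for $s_j(g)$ satisfying $(*_j)$.

(a) The pieces other than $L_j$ do not move. By (T3), the loop $h_t|_{B_j}$ is null-homotopic among embeddings into $\mathbb R^3$. So $r(s_j(g))=1$.

Removing $\operatorname{int}B_j$ from $U_j$ does not change the fundamental group, and $h_1$ is isotopic to the identity in $U_j$. So $h_1$ acts trivially on $H^j$. Let $\alpha$ be a path from $\infty$ to $\partial B_j$ in the exterior of the balls. The isotopy drags its endpoint round $g$, so $h_1(\alpha)\simeq\alpha g$. Every $x\in H_j$ has the form $\alpha^{-1}\beta\alpha$ with $\beta$ a loop in $B_j\setminus L_j$, and $h_1$ fixes $\beta$. Hence $h_1$ sends $x$ to $g^{-1}xg$.

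(b) The isotopy $fh_tf^{-1}$ is supported in $U_k$, and it ends at a map that is the identity on $B_k$. Its derivative at $p_k$ is $df(h_t(p_j))\cdot dh_t(p_j)$. The first factor is a null-homotopic loop, because $df$ is defined on all of $\mathbb R^3$. So $fh_tf^{-1}$ satisfies $(*_k)$. This proves one inclusion, and the same argument for $f^{-1}$ proves the other. ∎

## 5. Proof of the theorem

**Step 1: $F$ and $G$ generate $M_0$.** By Lemma 1 and Proposition 3, it suffices to treat $[f]$ when $f$ is the identity on $A=\bigcup_{j\neq i}B_j$ for some $i$. After composing $f$ with an internal motion supported in $B_i$, we may also assume that $[f]_{L_i}=1$.

Lemma 1 for the link $L_i$ now gives an isotopy $f_t$ ending at $f$ with $f_t(L_i)=L_i$ for all $t$. So $[f]$ is the motion induced by the loop of embeddings $f_t|_A\colon A\to\mathbb R^3\setminus L_i$. By (T3), this loop is homotopic to a product of loops that carry one ball round a closed path or rotate one ball. The former give slides, and the latter give internal motions.

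**Step 2: $M(L)=(F\rtimes G)\rtimes P$, with $F$ normal.** By Lemma 4(b), $P$ permutes the $F_j$, and $M(L_i)$ normalises $F_j$ for $j\ne i$. Also $M(L_i)$ commutes with $F_i$, because a diffeomorphism supported in $B_i$ commutes with one that is the identity on $B_i$. So $G$ and $P$ normalise $F$, and $M_0=FG$ by Step 1. Since $r$ kills $F$ and is the identity on $G$, we have $F\cap G=1$. Thus $M_0=F\rtimes G$.

**Step 3: $\delta\colon F\to\mathrm{FR}$ is an isomorphism.** We use the following purely algebraic fact.

**Proposition 5** (Fouxe-Rabinovitch [FR]; see also [Gi]). *For non-trivial groups $H_1,\dots,H_n$, the group $\mathrm{FR}$ is presented by the generators $c_j(g)$, with $g\in H_i$ and $i\ne j$, and the following relations.*

- **(R1)** $c_j(g)c_j(g')=c_j(gg')$ *for $g,g'\in H_i$.*
- **(R2)** $[c_j(g),\,c_l(g')]=1$ *for $g\in H_i$, $g'\in H_k$, $j\neq l$ and $i,k\notin\{j,l\}$.*
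- **(R3)** $[c_j(g)c_l(g),\,c_l(g')]=1$ *for $g\in H_i$, $g'\in H_j$ and $i,j,l$ distinct.*

The slides satisfy (R1), since $s_j$ is a homomorphism. In (R2) and (R3) we have $l\notin\{i,j\}$. So $s_j(g)$ has a representative that is the identity on $B_l$, and it normalises $F_l$ by Lemma 4(b). Both commutators, formed with slides, therefore lie in $F_l$. They are killed by $\delta$, which is injective on $F_l$, so they are trivial.

Hence $c_j(g)\mapsto s_j(g)$ defines a homomorphism $\mathrm{FR}\to F$. By Lemma 4(a) it is inverse to $\delta|_F$.

Finally, $\delta$ is a homomorphism on all of $M(L)$. It therefore carries the conjugation actions of $G$ and $P$ on $F$ to the stated actions on $\mathrm{FR}$. This proves the theorem. ∎

**Remark (links in $S^3$).** The version for $S^3$ follows as in [BB, Corollary B]. Let $n\ge2$, and let $X$ be the space of pairs $(K,x)$ with $K\subset S^3$ isotopic to $L$ and $x\notin K$. It fibres over $S^3$ with fibre $\mathcal E(L)$, so $\pi_1X=M(L)$. It also fibres over the space of such links $K$, with fibre $S^3\setminus L$. So the motion group in $S^3$ is the cokernel of a homomorphism $H\to M(L)$, whose image lies in $M_0$. This homomorphism drags the base point round a loop, so its composite with $\delta$ is the conjugation action. That action is faithful, because $H$ has trivial centre. The motion group in $S^3$ is therefore $((\mathrm{FR}\rtimes G)/\operatorname{Inn}H)\rtimes P$.

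## Appendix. Proof of Proposition 5

We use Whitehead's method of peak reduction, which was applied to such presentations by Gilbert [Gi].

Relations (R1) and (R2) clearly hold in $\mathrm{FR}$. For (R3), note that $c_j(g)c_l(g)$ conjugates all of $H_j*H_l$ by $g$, while $c_l(g')$ preserves this subgroup and fixes $g$. So the group $\Gamma$ defined by the presentation acts on $H$. We must show that it acts faithfully.

**The norm.** The Bass–Serre tree of $H$ has as vertices the elements $x\in H$ and the cosets $xH_i$, with an edge joining $x$ to each $xH_i$. The group $H$ acts freely on the edges. The stabiliser $xH_ix^{-1}$ of $xH_i$ acts simply transitively on the edges at that vertex. Write $d$ for distance, and put $|v|=d(1,v)$. Say that $w$ is *behind* $v\neq w$ if the geodesic from $1$ to $w$ passes through $v$.

For $\phi\in\Gamma$, the subgroup $\phi(H_j)$ is conjugate to $H_j$. So it is the stabiliser of a unique vertex $v_j=v_j(\phi)$, which is a coset of $H_j$. Put
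$$\|\phi\|=\sum_j|v_j|.$$
Then $\|\phi\|\ge n$, with equality if $\phi$ acts trivially.

**Moves and reductions.** An *$(i,j)$-move* replaces $\phi$ by $\phi\,c_j(g)$, with $g\in H_i$. It replaces $v_j$ by $av_j$, where $a=\phi(g)^{-1}\in\operatorname{Stab}(v_i)$, and leaves the other $v_k$ unchanged.

For exactly one $a\in\operatorname{Stab}(v_i)$, the vertex $av_j$ is not behind $v_i$. This vertex is strictly closer to $1$ than the other translates. So, by (R1), the elements $\phi\,c_j(g)$ with $g\in H_i$ form a coset with a unique element of least norm. A move to this element from another element of the coset is an *$(i,j)$-reduction*. Thus $\phi$ has an $(i,j)$-reduction exactly when $v_j$ is behind $v_i$.

**Claim.** *Any two reductions of $\phi$ are joined by a path of moves through elements of norm less than $\|\phi\|$.*

Let $\phi s$ be the $(i,j)$-reduction, with $s=c_j(g)$, replacing $v_j$ by $av_j$. Let $\phi t$ be the $(k,l)$-reduction, replacing $v_l$ by $bv_l$.

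*Case 1: $j\ne l$, $k\neq j$ and $i\ne l$.* By (R2) there is a path $\phi s,\ \phi st=\phi ts,\ \phi t$. At its middle term both $v_j$ and $v_l$ have been shortened.

*Case 2: $k=j$ (or, symmetrically, $i=l$).* Then $v_l$ is behind $v_j$, which is behind $v_i$. So $i,j,l$ are distinct. Put $u=c_l(g)$. By (R3) there is a path
$$\phi s,\quad \phi su,\quad \phi sut=\phi tsu,\quad \phi ts,\quad \phi t.$$
Since $s$ and $t$ fix $g$, the $j$th and $l$th vertices along this path are
$$(av_j,v_l),\quad(av_j,av_l),\quad(av_j,abv_l),\quad(av_j,bv_l),\quad(v_j,bv_l).$$
We know that $|av_j|<|v_j|$ and $|bv_l|<|v_l|$. Since $b$ fixes $v_j$, both $|av_l|$ and $|abv_l|$ are at most
$$|av_j|+d(v_j,v_l)<|v_j|+d(v_j,v_l)=|v_l|.$$
So every term has norm less than $\|\phi\|$.

*Case 3: $j=l$.* If $i=k$, the two reductions coincide. Otherwise $v_i$ and $v_k$ both lie on the geodesic from $1$ to $v_j$, say with $v_k$ behind $v_i$. Then $\phi$ has an $(i,k)$-reduction. It is joined to $\phi s$ by Case 1 and to $\phi t$ by Case 2. This proves the claim.

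**Conclusion.** Suppose $\phi$ acts trivially on $H$. Choose a path of moves from $1$ to $\phi$ whose largest norm $m$ is as small as possible. By routing each move through the least element of its coset and deleting repetitions, we may assume that every step is a reduction or the reverse of one.

Suppose the path has positive length. Both ends have the least possible norm $n$, so $m>n$. Each term of norm $m$ is then an interior term, and both its neighbours are reductions of it. The claim lets us bypass all these terms, contradicting the choice of $m$. So the path has length zero, and $\phi=1$. ∎
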